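\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Lad}{\operatorname{Lad}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bh}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\boldsymbol\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{The ladder presentation for $U_q(\mathfrak{gl}(1|1))$ from Wenzl's recursion}
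\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grant's presentation, by ladder diagrams, of the category generated by the exterior powers of the standard representation of $U_q(\gl(1|1))$. The proof uses no Howe duality, no Schur--Weyl duality and no semisimplicity theorem. Wenzl's recursion produces one idempotent ladder for each hook, the identity of every object decomposes through these idempotents, and fullness and faithfulness follow together.
\end{abstract}
\maketitle

\section{Introduction}

The Alexander polynomial is the quantum invariant attached to the standard representation $V$ of $U_q(\gl(1|1))$; see \cite{SarA}. Like the $\mathfrak{sl}_n$ polynomials, it can be computed with the trivalent graphs of Murakami, Ohtsuki and Yamada (MOY) \cite{MOY}, which stand for maps between tensor products of exterior powers of $V$. One would therefore like to know whether the graphs give all such maps, and what all the relations between them are.

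For $\mathfrak{sl}_n$ these questions were answered by Cautis, Kamnitzer and Morrison \cite{CKM}, who worked with graphs in the form of ladders. Grant \cite{Gra} answered them for $\gl(1|1)$. Write $\Rep$ for the additive category generated by tensor products of exterior powers of $V$. Write $\Lad^\Xi_m$ for the category of ladders with $m$ uprights, modulo the relations of \cite{CKM} and one further family $\Xi$. Grant's result is the following (Theorem \ref{th:main} and Corollary \ref{co:main} below).

\begin{thm*}
For every $m$, the functor $\phi_m:\Lad^\Xi_m\to\Rep$ is fully faithful. Together these functors give an equivalence of categories
\[\bigoplus_m\Lad^\Xi_m\to\Rep.\]
\end{thm*}

The proof in \cite{Gra} goes through quantum skew Howe duality. It needs the flatness of a braided exterior algebra, the classical duality theorem of Cheng and Wang \cite{CW}, a comparison of decompositions at $q=1$, and the structure of generalised $q$-Schur algebras \cite{Dot}. Sartori \cite{Sar} independently obtained a similar presentation from Schur--Weyl duality. The extensions to all general linear superalgebras in \cite{Gra2,QS,TVW} again rest on Howe duality. Recently Enugandla \cite{Enu} found web bases and a different presentation at $q=1$, quoting fullness, and the presentation by $\Xi$, from earlier work.

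In this paper we prove the theorem directly from the relations. Call a sequence of labels $(a,1,\ldots,1,0,\ldots,0)$ a hook, and order sequences lexicographically. There are three steps.
\begin{enumerate}
\item If a sequence is not a hook, a single defining relation writes its identity as a combination of ladders passing through larger sequences.
\item If it is a hook, the same is true up to one idempotent, which is given by an explicit recursion and is killed by every raising rung.
\item In $\Rep$, these idempotents project onto pairwise non-isomorphic simple modules of dimension two.
\end{enumerate}
The theorem is a formal consequence. The whole argument is in Section \ref{se:proof}. The two sections before it fix the definitions and check that $\phi_m$ exists, so no result of \cite{Gra} is assumed. The only outside facts used are the coproduct of $U_q(\gl(m))$ and the commutation formula for divided powers, and they enter only in that check.

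Several ingredients have a history. The recursion is Wenzl's \cite{Wen}, and decomposing identities into Jones--Wenzl idempotents is a familiar way to treat the Temperley--Lieb category. Such idempotents for webs are Kuperberg's clasps \cite{Kup}, and ours play the role of the extremal projector of \cite{AST}. When all non-zero labels are $1$ they are the symmetrisers of the Hecke algebra, whose recursion appears in web form in \cite{RT,TVW}. Elias \cite{Eli} used ladders filtered by weights to reprove the theorem of \cite{CKM} without Howe duality, and Doty and Giaquinto \cite{DG} studied generalised $q$-Schur algebras directly from their presentation. The use of $\Xi$ in step (1) is Grant's. What we add is the observation that for $\gl(1|1)$ only the clasps on hooks are needed, and that one short computation constructs them all and replaces both duality and semisimplicity. The argument is special to $\gl(1|1)$.

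\section{Representation theory of \texorpdfstring{$U_q(\gl(1|1))$}{Uq(gl(1|1))}}

We work over $\C(q)$, with $\N=\{0,1,2,\ldots\}$. For $a\in\Z$ and $r\in\N$, put $[a]=(q^a-q^{-a})/(q-q^{-1})$ and $\qb ar=[a][a-1]\cdots[a-r+1]/[r]!$. For all $a,b\in\Z$,
\begin{equation}\label{eq:q}
[a+1]+[a-1]=[2][a],\qquad [a+1][b]-[a][b-1]=[a+b].
\end{equation}

\subsection{The quantum group}
Our conventions are those of \cite{Gra}, except that the odd generators are written in lower case. The superalgebra $U_q(\gl(1|1))$ has odd generators $e,f$ and commuting invertible even generators $L_1,L_2$. With $K=L_1L_2$, the relations are
\[L_1e=qeL_1,\quad L_2e=q^{-1}eL_2,\quad L_1f=q^{-1}fL_1,\quad L_2f=qfL_2,\]
\[e^2=f^2=0,\qquad ef+fe=\frac{K-K^{-1}}{q-q^{-1}}.\]
It acts on tensor products, with the usual sign rule, through
\[\Delta(e)=e\otimes K^{-1}+1\otimes e,\quad \Delta(f)=f\otimes1+K\otimes f,\quad \Delta(L_i)=L_i\otimes L_i.\]

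\subsection{Exterior powers}
The module $V$ has an even basis vector $v$ and an odd basis vector $w$, with $ew=v$, $fv=w$ and $ev=fw=0$. On this basis $L_1=\operatorname{diag}(q,1)$ and $L_2=\operatorname{diag}(1,q)$. The exterior algebra $\Lambda=\bigoplus_k\Lambda^k$ is the quotient of the tensor algebra of $V$ by the relations $v^2=0$ and $wv=-qvw$, which span a submodule of $V\otimes V$. So $\Lambda^0$ is the trivial module, spanned by $x_0=1$. For $k\geq1$, $\Lambda^k$ has the basis $x_k=w^k$, $y_k=vw^{k-1}$, and
\[ex_k=[k]y_k,\qquad fy_k=x_k,\qquad ey_k=fx_k=0.\]

For $\bk\in\N^m$, put $|\bk|=\sum k_i$ and $\Lambda^\bk=\Lambda^{k_1}\otimes\cdots\otimes\Lambda^{k_m}$. Tensor products of the above basis vectors will be called monomials. On $\Lambda^\bk$ we have
\[K=q^{|\bk|},\qquad ef+fe=[\,|\bk|\,].\]
A monomial containing $d$ letters $v$ is an eigenvector of $L_1$ with eigenvalue $q^d$. Hence module maps preserve $|\bk|$ and the number of letters $v$.

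\begin{definition}
$\Rep$ is the category of finite direct sums of the modules $\Lambda^\bk$, with all module maps as morphisms.
\end{definition}

\begin{lem}\label{le:gen}
For $k,l\geq1$, the module $\Lambda^k\otimes\Lambda^l$ is generated by $x_k\otimes x_l$ and $y_k\otimes y_l$. It is also generated by $x_k\otimes x_l$ and $f(y_k\otimes y_l)$.
\end{lem}
\begin{proof}
Write $x=x_k\otimes x_l$ and $y=y_k\otimes y_l$. Since $fx=ey=0$, we have $f(ex)=[k+l]x$ and $e(fy)=[k+l]y$, while $e(ex)=f(fy)=0$. So $ex$ and $fy$ are linearly independent, and they span the space of vectors with exactly one letter $v$. Thus $x,ex,fy,y$ is a basis, and both claims follow.
\end{proof}

\subsection{Merge and split maps}
Let $M_{k,l}:\Lambda^k\otimes\Lambda^l\to\Lambda^{k+l}$ be multiplication. The vector $x_k\otimes x_l$ is killed by $f$ and has the same weight as $x_{k+l}$. So there is a unique module map $M'_{k,l}:\Lambda^{k+l}\to\Lambda^k\otimes\Lambda^l$ with
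\[M'_{k,l}(x_{k+l})=\qb{k+l}{k}x_k\otimes x_l.\]
Evaluating on $x_{k+l}$ shows that $M'$ is coassociative and that $M_{k,l}M'_{k,l}=\qb{k+l}k$. The value on $y_{k+l}$ is found by applying $e$, using
\[e(x_k\otimes x_l)=q^{-l}[k]\,y_k\otimes x_l+(-1)^k[l]\,x_k\otimes y_l.\]
This gives the maps of \cite{Gra}. In particular, for $\epsilon\in\{0,1\}$ and $k=\epsilon+a\geq 1$,
\begin{equation}\label{eq:split}
\begin{aligned}
M'_{1,k-1}(v^\epsilon w^a)&=(-1)^\epsilon[a]\,w\otimes v^\epsilon w^{a-1}+\epsilon\, q^{-a}\,v\otimes w^a,\\
M'_{k-1,1}(v^\epsilon w^a)&=q^{-\epsilon}[a]\,v^\epsilon w^{a-1}\otimes w+\epsilon\,(-1)^a\,w^a\otimes v.
\end{aligned}
\end{equation}

\section{Ladders}

\subsection{The ladder relations}
A ladder is read from bottom to top. We write it as a word in its rungs, with the lowest rung on the right. Between uprights $i$ and $i+1$ there are two kinds of rung:
\[
E_i^{(r)}=\begin{tikzpicture}[baseline=-0.65ex,scale=0.7]
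\draw[->] (-1,-0.8)--(-1,0.8); \draw[->] (1,-0.8)--(1,0.8);
\draw (1,-0.25)--(-1,0.25); \node at (0,0.35) {$r$};
\node at (-1,-1.15) {$k$}; \node at (1,-1.15) {$l$};
\node at (-1,1.15) {$k+r$}; \node at (1,1.15) {$l-r$};
\end{tikzpicture}
\qquad\qquad
F_i^{(r)}=\begin{tikzpicture}[baseline=-0.65ex,scale=0.7]
\draw[->] (-1,-0.8)--(-1,0.8); \draw[->] (1,-0.8)--(1,0.8);
\draw (-1,-0.25)--(1,0.25); \node at (0,0.35) {$r$};
\node at (-1,-1.15) {$k$}; \node at (1,-1.15) {$l$};
\node at (-1,1.15) {$k-r$}; \node at (1,1.15) {$l+r$};
\end{tikzpicture}
\]
Let $\alpha_i\in\Z^m$ have entries $1,-1$ in positions $i,i+1$ and $0$ elsewhere. We omit the superscript when $r=1$, and a rung labelled $0$ is the identity.

\begin{definition}
$\Lad_m$ is the $\C(q)$-linear category with objects $\bk\in\N^m$, generated by the morphisms $E_i^{(r)}:\bk\to\bk+r\alpha_i$ and $F_i^{(r)}:\bk\to\bk-r\alpha_i$ for $1\leq i<m$. A ladder with a negative label is zero. The relations, in which $X$ stands for either $E$ or $F$, are
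\begin{align}
&X_i^{(r)}X_i^{(s)}=\qb{r+s}rX_i^{(r+s)},\tag{L1}\label{L1}\\
&E_i^{(r)}F_j^{(s)}=F_j^{(s)}E_i^{(r)}\quad(i\neq j),\qquad X_i^{(r)}X_j^{(s)}=X_j^{(s)}X_i^{(r)}\quad(|i-j|>1),\tag{L2}\label{L2}\\
&E_i^{(r)}F_i^{(s)}1_\bk=\sum_{j\geq0}\qb{k_i-k_{i+1}+r-s}{j}F_i^{(s-j)}E_i^{(r-j)}1_\bk,\tag{L3}\label{L3}\\
&X_i^2X_j-[2]X_iX_jX_i+X_jX_i^2=0\quad(|i-j|=1).\tag{L4}\label{L4}
\end{align}
\end{definition}

By \eqref{L1}, the $E_i$ and $F_i$ already generate. The case $r=s=1$ of \eqref{L3} reads
\begin{equation}\label{eq:comm}
E_iF_i1_\bk=F_iE_i1_\bk+[k_i-k_{i+1}]1_\bk.
\end{equation}
Reflecting a ladder in a horizontal line reverses the word and exchanges $E$ with $F$. This preserves \eqref{L1}--\eqref{L4}.

The divided powers $E_i^r/[r]!$ and $F_i^r/[r]!$ satisfy \eqref{L1}--\eqref{L4} on the weight spaces of any $U_q(\gl(m))$-module. Indeed, \eqref{L1} is immediate, \eqref{L2} and \eqref{L4} come from defining relations, and \eqref{L3} is the standard consequence \cite[23.1.3]{Lus} of \eqref{eq:comm}.

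\subsection{The non-MOY relations}
The extra relation of \cite{Gra} has four terms. As a ladder on four uprights it factorises as
\begin{equation}\label{eq:xi4}
\Bigl(\qb kr-F_1^{(r)}E_1^{(r)}\Bigr)\Bigl(\qb ls-E_3^{(s)}F_3^{(s)}\Bigr)F_2^{(s)}E_2^{(s)}F_1^{(r)}E_3^{(s)}1_{(k,0,0,l)}=0,
\end{equation}
where $k,l\geq2$ and $r,s\geq1$. Grant imposes it together with a derived relation on two uprights: if $k_i=k\geq2$ and $k_{i+1}=l\geq2$, then
\begin{equation}\label{eq:xi}
\bigl([k+1][k][l][l-1]-[2][k+1][l-1]F_iE_i+F_i^2E_i^2\bigr)1_\bk=0.
\end{equation}

\begin{definition}
$\Lad^\Xi_m$ is the quotient of $\Lad_m$ by \eqref{eq:xi4} and \eqref{eq:xi}, imposed on any consecutive uprights.
\end{definition}

\subsection{The functor to representations}

\begin{prop}\label{pr:functor}
There is a functor $\phi_m:\Lad_m^\Xi\to\Rep$ with $\phi_m(\bk)=\Lambda^\bk$, under which rungs act on the factors $\Lambda^k\otimes\Lambda^l$ in positions $i,i+1$ by
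\[E_i^{(r)}\mapsto(M_{k,r}\otimes1)(1\otimes M'_{r,l-r}),\qquad F_i^{(r)}\mapsto(1\otimes M_{r,l})(M'_{k-r,r}\otimes1).\]
\end{prop}
\begin{proof}
Associativity, coassociativity and $M_{r,s}M'_{r,s}=\qb{r+s}r$ give \eqref{L1}. So these maps are the divided powers of $E_i$ and $F_i$. By \eqref{eq:split},
\begin{equation}\label{eq:rungs}
\begin{aligned}
E_i(v^\epsilon w^a\otimes v^\delta w^b)&=(-1)^\delta[b]\,v^\epsilon w^{a+1}\otimes v^\delta w^{b-1}+\delta(-1)^aq^{a-b}\,v^{\epsilon+1}w^a\otimes w^b,\\
F_i(v^\epsilon w^a\otimes v^\delta w^b)&=(-1)^\delta q^{\delta-\epsilon}[a]\,v^\epsilon w^{a-1}\otimes v^\delta w^{b+1}+\epsilon(-1)^a\,w^a\otimes v^{\delta+1}w^b.
\end{aligned}
\end{equation}

We recognise these formulas as a tensor product. Let $S$ have basis $|\ba\rangle$ for $\ba\in\N^m$, with
\[E_i|\ba\rangle=[a_{i+1}]\,|\ba+\alpha_i\rangle,\qquad F_i|\ba\rangle=[a_i]\,|\ba-\alpha_i\rangle,\qquad K_i|\ba\rangle=q^{a_i}|\ba\rangle.\]
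Let $A$ have basis $|\be\rangle$ for $\be\in\{0,1\}^m$, with the same formulas and with out-of-range vectors read as zero. These are the usual symmetric and exterior $U_q(\gl(m))$-modules \cite{Hay}; the defining relations follow from \eqref{eq:q} for $S$ and are immediate for $A$. Form $A\otimes S$ using
\[\Delta(E_i)=E_i\otimes K_iK_{i+1}^{-1}+1\otimes E_i,\qquad\Delta(F_i)=F_i\otimes1+K_i^{-1}K_{i+1}\otimes F_i.\]
Identify it with $\bigoplus_\bk\Lambda^\bk$ by
\[|\be\rangle\otimes|\ba\rangle\mapsto(-1)^{\sigma}\,v^{\epsilon_1}w^{a_1}\otimes\cdots\otimes v^{\epsilon_m}w^{a_m},\qquad\sigma=\sum_{r<s}a_r\epsilon_s.\]
Moving a letter $w$ between positions $i$ and $i+1$ changes $\sigma$ by $\pm\epsilon_{i+1}$, and moving a letter $v$ changes it by $\pm a_i$. So the action on $A\otimes S$ becomes exactly \eqref{eq:rungs}, with $\Lambda^\bk$ as the space of weight $\bk$. This proves \eqref{L2}--\eqref{L4}.

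By Lemma \ref{le:gen}, it suffices to test \eqref{eq:xi} on $x_k\otimes x_l$ and $y_k\otimes y_l$. These are the cases $\epsilon=\delta$ of \eqref{eq:rungs}, with $(a,b)=(k,l)$ and $(k-1,l-1)$ respectively. The second terms in \eqref{eq:rungs} then vanish, so $F_iE_i$ acts by $[a+1][b]$ and $F_i^2E_i^2$ acts by $[a+1][a+2][b][b-1]$. The left side of \eqref{eq:xi} therefore acts by
\[[k+1][l][l-1]\bigl([k]-[2][k+1]+[k+2]\bigr)\quad\text{and}\quad[k+1][k][l-1]\bigl([l]-[2][l-1]+[l-2]\bigr)\]
in the two cases. Both are zero by \eqref{eq:q}.

By Lemma \ref{le:gen} again, it suffices to test \eqref{eq:xi4} on vectors with at most one letter $v$. The rungs to the right of the two brackets send such a vector to a combination of monomials in $\Lambda^{(k-r,r,s,l-s)}$ with at most one $v$. Each of these begins with $x_{k-r}\otimes x_r$ or ends with $x_s\otimes x_{l-s}$. The brackets commute and act as $\qb kr-M'_{k-r,r}M_{k-r,r}$ on the first two factors and $\qb ls-M'_{s,l-s}M_{s,l-s}$ on the last two. So one of them kills the monomial.
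\end{proof}

\section{Relationship between ladders and representations of \texorpdfstring{$\gl(1|1)$}{gl(1|1)}}\label{se:proof}

Fix $m$, work in $\Lad_m^\Xi$, and write $\phi=\phi_m$. In both categories there are no non-zero morphisms between objects with different values of $|\bk|$. For $\bk=0$ both endomorphism algebras are $\C(q)$. So we fix $n\geq1$ and consider only the finitely many objects with $|\bk|=n$, ordered lexicographically.

A \emph{hook} is an object $\bh=(a,1,\ldots,1,0,\ldots,0)$ with $a\geq1$. It is determined by its \emph{length}, the number of non-zero entries. For any $\bk$, let $I_\bk$ be the space of endomorphisms of $\bk$ of the form $\sum_ig_iE_i1_\bk$. Each summand factors through $\bk+\alpha_i$, which is larger than $\bk$.

\subsection{Objects that are not hooks}

\begin{lem}\label{le:nonhook}
If $\bk$ is not a hook, then $1_\bk\in I_\bk$.
\end{lem}
\begin{proof}
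Suppose that $k_i<k_{i+1}$ for some $i$, and take $r=s=k_i+1$ in \eqref{L3}. The left side is zero, because $F_i^{(r)}1_\bk$ has a negative label. On the right, the terms with $j<r$ lie in $I_\bk$. The remaining term is $\qb{k_i-k_{i+1}}r1_\bk$, and its coefficient is non-zero because $k_i-k_{i+1}<0$.

Otherwise $\bk$ is weakly decreasing and not a hook, so $k_1\geq k_2\geq2$. Then \eqref{eq:xi} with $i=1$ gives the claim.
\end{proof}

\subsection{Clasps on hooks}

\begin{lem}\label{le:clasp}
For each hook $\bh$ there is an element $p_\bh\in1_\bh+I_\bh$ with $E_ip_\bh=0$ and $p_\bh F_i=0$ for all $i$.
\end{lem}
\begin{proof}
Let $t$ be the length of $\bh$. Put $P_t=1$, and for $i=t-1,\ldots,1$ put
\[P_i=P_{i+1}-c_i\,P_{i+1}F_iE_iP_{i+1},\qquad c_i=\frac{[t-i]}{[h_i+t-i]}.\]
Thus $P_i$ is a non-commutative polynomial with constant term $1$ in the elements $F_rE_r$ with $i\leq r<t$. It defines an endomorphism of every object. We take $p_\bh=P_11_\bh$, which lies in $1_\bh+I_\bh$. Since $p_\bh$ is fixed by reflection, it is enough to deduce from \eqref{L1}--\eqref{L4} that
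\[E_rP_i1_\bh=0\qquad\text{for all }r\geq i.\]

We use downward induction on $i$. For $i=t$ the claim holds because $h_{r+1}=0$ when $r\geq t$. Let $i<t$. The cases $r>i$ are inherited from $P_{i+1}$, which is a left factor of $P_i$. For $r=i$, put $b=h_i$ and $u=E_iP_{i+1}1_\bh$. Then $E_iP_i1_\bh=u-c_iE_iP_{i+1}F_iu$, so we must show that
\begin{equation}\label{eq:goal}
E_iP_{i+1}F_iu=c_i^{-1}u.
\end{equation}
The top labels of $u$ on uprights $i,i+1$ are $(b+1,0)$. Hence $E_iu=0$, and $E_iF_iu=[b+1]u$ by \eqref{eq:comm}. This proves \eqref{eq:goal} when $i=t-1$.

Now let $i<t-1$ and $Q=P_{i+2}$. On uprights $i,i+1,i+2$, the top labels of $u$ are $(b+1,0,1)$ and those of $E_{i+1}u$ are $(b+1,1,0)$. We note three facts.
\begin{enumerate}
\item[(a)] $Q$ commutes with $E_i$ and $F_i$, by \eqref{L2}. Also $Qu=u$, since $E_ru=E_iE_rP_{i+1}1_\bh=0$ for $r\geq i+2$.
\item[(b)] $E_iE_{i+1}u=0$. Indeed, \eqref{L4} gives $[2]E_iE_{i+1}u=E_i^2(E_{i+1}P_{i+1}1_\bh)+E_{i+1}(E_iu)$, and both terms vanish.
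\item[(c)] $F_{i+1}E_{i+1}u=u$, by \eqref{eq:comm} and $F_{i+1}u=0$.
\end{enumerate}
Using \eqref{L2}, then \eqref{eq:comm} with (b), and then (c), we get
\[E_iF_{i+1}E_{i+1}F_iu=F_{i+1}(E_iF_i)E_{i+1}u=[b]F_{i+1}E_{i+1}u=[b]u.\]
Substitute $P_{i+1}=Q-c_{i+1}QF_{i+1}E_{i+1}Q$ in the left side of \eqref{eq:goal}. By (a) and \eqref{eq:q},
\[E_iP_{i+1}F_iu=\bigl([b+1]-c_{i+1}[b]\bigr)u=\frac{[b+1][t-i]-[b][t-i-1]}{[t-i]}\,u=\frac{[b+t-i]}{[t-i]}\,u,\]
as required.
\end{proof}

We call $p_\bh$ the \emph{clasp} on $\bh$. It is idempotent, because $I_\bh p_\bh=0$.

\begin{lem}\label{le:decomp}
\leavevmode
\begin{enumerate}
\item For hooks $\bh,\bh'$ and any $g:\bh\to\bh'$, the morphism $p_{\bh'}gp_\bh$ is a scalar multiple of $p_\bh$ if $\bh=\bh'$, and is zero otherwise.
\item Every identity $1_\bk$ is a finite sum of morphisms $\iota\,p_\bh\,\pi$, where $\bh$ is a hook, $\pi:\bk\to\bh$ and $\iota:\bh\to\bk$.
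\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{L2} and \eqref{eq:comm}, $g$ is a combination of words in which every $F$ stands to the left of every $E$. A non-empty word of this kind ends in an $E$ or begins with an $F$, so it contributes zero by Lemma \ref{le:clasp}. The empty word can occur only when $\bh=\bh'$.

(2) By Lemmas \ref{le:nonhook} and \ref{le:clasp}, either $1_\bk\in I_\bk$, or $\bk$ is a hook and $1_\bk\in p_\bk+I_\bk$. Elements of $I_\bk$ are sums of morphisms factoring through larger objects. The claim follows by downward induction on $\bk$.
\end{proof}

\subsection{The images of the clasps}
Let $N_\bh\subset\Lambda^\bh$ be the image of the idempotent $\phi(p_\bh)$.

\begin{lem}\label{le:image}
The module $N_\bh$ is non-zero. Every module map $N_\bh\to N_{\bh'}$ is a scalar if $\bh=\bh'$, and is zero otherwise.
\end{lem}
\begin{proof}
Since $E_ip_\bh=0$ and $p_\bh\in1_\bh+I_\bh$, the module $N_\bh$ is the common kernel of the maps $\phi(E_i)$ on $\Lambda^\bh$. Let $t$ be the length of $\bh$, and regard the monomials of $\Lambda^\bh$ as words of length $t$ in $x$ and $y$. For $i\geq t$ the map $\phi(E_i)$ is zero. For $i<t$ it is the multiplication $M_{h_i,1}$ on letters $i,i+1$:
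\[xx\mapsto x,\qquad yx\mapsto y,\qquad xy\mapsto(-q)^{h_i}y,\qquad yy\mapsto0.\]
So in a vector of $N_\bh$, every word containing $xx$ has coefficient zero, and replacing $xy$ by $yx$ in a word multiplies its coefficient by a fixed non-zero scalar. Hence every word with two or more letters $x$ has coefficient zero, and the vector is determined by the coefficients of $yy\cdots y$ and $xy\cdots y$. Thus $\dim N_\bh\leq2$.

The word $z_\bh=yy\cdots y$ lies in $N_\bh$. It satisfies $ez_\bh=0$, so $efz_\bh=[n]z_\bh\neq0$. Therefore $z_\bh,fz_\bh$ is a basis of $N_\bh$, and $z_\bh$ spans the kernel of $e$. A module map $N_\bh\to N_{\bh'}$ is thus determined by the image of $z_\bh$, which is a multiple of $z_{\bh'}$. Since $L_1z_\bh=q^tz_\bh$, that image is zero unless the two hooks have the same length.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{th:main}
The functor $\phi_m:\Lad_m^\Xi\to\Rep$ is fully faithful.
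\end{thm}
\begin{proof}
By Lemma \ref{le:decomp}(2), we can write $1_\bk=\sum_i\iota_ip_i\pi_i$ and $1_\bl=\sum_j\iota'_jp'_j\pi'_j$, where the $p_i$ and $p'_j$ are clasps.

Suppose that $g:\bk\to\bl$ has $\phi(g)=0$. We have
\[g=\sum_{i,j}\iota'_j\,\bigl(p'_j\pi'_j\,g\,\iota_ip_i\bigr)\,\pi_i.\]
By Lemma \ref{le:decomp}(1), each bracket is zero or a scalar multiple of $p_i$. The functor $\phi$ kills the bracket, but $\phi(p_i)\neq0$ by Lemma \ref{le:image}. So every bracket is zero, and $g=0$.

Now let $\gamma:\Lambda^\bk\to\Lambda^\bl$ be a module map. We have
\[\gamma=\sum_{i,j}\phi(\iota'_j)\,\bigl(\phi(p'_j\pi'_j)\,\gamma\,\phi(\iota_ip_i)\bigr)\,\phi(\pi_i).\]
Each bracket is $\phi(p_i)$ followed by a module map from the image of $\phi(p_i)$ to the image of $\phi(p'_j)$. By Lemma \ref{le:image}, it is zero or a scalar multiple of $\phi(p_i)$. So $\gamma$ is in the image of $\phi$.
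\end{proof}

Adding an upright labelled $0$ on the right gives a functor $\Lad^\Xi_m\to\Lad^\Xi_{m+1}$ compatible with the $\phi_m$. By $\bigoplus_m\Lad^\Xi_m$ we mean the union of the categories along these functors, with formal direct sums adjoined. Some such convention is implicit in \cite{Gra}, since $(1)$ and $(1,0)$ both map to $V$ and $\Rep$ is additive.

\begin{cor}\label{co:main}
The functor $\bigoplus_m\Lad^\Xi_m\to\Rep$ is an equivalence of categories.
\end{cor}
\begin{proof}
Any two sequences lie in a common $\Lad^\Xi_m$, so the functor is fully faithful by Theorem \ref{th:main}. It is essentially surjective by the definition of $\Rep$.
\end{proof}

\begin{remark}
The only use of a non-MOY relation in this section was in Lemma \ref{le:nonhook}, where we applied \eqref{eq:xi} on the first two uprights with $k_1\geq k_2\geq2$. The same proof therefore shows that these relations alone generate the kernel of $\Lad_m\to\Rep$. In particular they imply \eqref{eq:xi4}, as was observed in \cite{Gra}, and the theorem is unaffected if further relations valid in $\Rep$ are included in $\Xi$.
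\end{remark}

\end{document}
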